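\documentclass[11pt]{amsproc}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{result}[thm]{Result}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\EKR}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathds{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Maximum Erd\H{o}s-Ko-Rado sets of chambers]{Maximum Erd\H{o}s-Ko-Rado sets of chambers in even dimension by an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two chambers $C$ and $D$ of $\ff_q^{2n}$ are opposite if, for every $i$, the $i$-subspace of $C$ and the $(2n-i)$-subspace of $D$ intersect trivially. Heering, Lansdown and Metsch proved, for $q$ large in terms of $n$, that a largest set of pairwise non-opposite chambers consists of all chambers whose $n$-subspace contains a given $1$-subspace, or dually. We give a short proof that works for all $n\ge2$ and $q\ge3$. Starting from equality in the ratio bound, one double count and one exchange of chambers reduce the problem to the Erd\H{o}s-Ko-Rado theorem for $n$-subspaces. A known description of the eigenspace for the smallest eigenvalue of the opposition graph then settles $q=2$ as well.
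\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} determines how many $k$-subsets of a finite set can pairwise intersect. It is the model for a large number of \emph{EKR theorems}, which give the size and the structure of the largest intersecting families of other objects; many of them are treated in \cite{GM}. For subspaces of a finite vector space such theorems go back to Hsieh \cite{Hsieh} and to Frankl and Wilson \cite{FW}, and the extremal families of $n$-subspaces in dimension $2n$ were found by Newman \cite{Newman} and Tanaka \cite{Tanaka}. This paper is concerned with the corresponding problem for maximal chains of subspaces.

A \emph{chamber} $C$ of $\ff_q^{2n}$ is a chain $C_1<C_2<\dots<C_{2n-1}$ of subspaces with $\dim(C_i)=i$. We put $C_0=\{0\}$ and $C_{2n}=\ff_q^{2n}$. Chambers $C$ and $D$ are \emph{opposite} when $C_i\cap D_{2n-i}=\{0\}$ for all $i$. A set of pairwise non-opposite chambers is an \emph{EKR-set}, and it is \emph{maximum} if no EKR-set has more elements. The sets in the next example are called \emph{classical}.

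\begin{example}\label{ex:classical}
For a $1$-subspace $P$ of $\ff_q^{2n}$, the chambers $C$ with $P\le C_n$ form an EKR-set. For a $(2n-1)$-subspace $H$, so do the chambers $C$ with $C_n\le H$. In both cases the proportion of all chambers that belong to the set is $(q^n-1)/(q^{2n}-1)=1/(q^n+1)$.
\end{example}

The EKR-sets are the independent sets of the graph $\Gamma_{2n}(q)$ that has the chambers as vertices and the opposite pairs as edges. De Beule, Mattheus and Metsch computed the smallest eigenvalue of this graph and concluded from the ratio bound that Example \ref{ex:classical} is best possible.

\begin{thm}[\cite{DMM1}]\label{thm:size}
The graph $\Gamma_{2n}(q)$ is regular of degree $q^{n(2n-1)}$ and has smallest eigenvalue $-q^{2n(n-1)}$. A maximum EKR-set contains the proportion $1/(q^n+1)$ of all chambers, and so it attains the ratio bound.
\end{thm}

It is then natural to ask whether all maximum EKR-sets are classical. For $n=2$ this was shown by Metsch \cite{Metsch} for $q\ge43$, by Heering and Metsch \cite{HM} for $q\ge4$, and by Heering, Lansdown and Metsch \cite{HLM} for all $q$. The main theorem of \cite{HLM} gives the same answer for $n\ge3$, provided that $q$ is at least a number $m_n$ depending on $n$. Its proof starts from a spanning set, found in \cite{DMM2}, of the eigenspace for the smallest eigenvalue. From this it constructs antidesigns, which are used to bound the number of chambers of an EKR-set through a subspace. It finishes with Hilton-Milner type theorems and estimates for large $q$. For the analogous problem in polar spaces, De Beule, Heering, Mattheus and Metsch \cite{DHMM} later obtained antidesigns more directly and without the spanning set, again leading to a classification for large $q$.

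We give a short proof of the main theorem of \cite{HLM}, which shows that one can take $m_n=3$ for every $n$.

\begin{thm}\label{thm:main}
If $n\ge2$ and $q\ge3$, then each maximum EKR-set of chambers of $\ff_q^{2n}$ is classical.
\end{thm}

As in \cite{HLM} and \cite{DHMM}, the aim is to show that membership in a maximum EKR-set is decided by a single subspace of the chamber. The difference is that we vary only two subspaces of a chamber at a time, those of dimensions $s$ and $2n-s$. For $n=2$ this means looking at the chambers on a line of the projective space, as was done in \cite{HM}. The two steps of the argument are a double count and an exchange in the spirit of the compression method of \cite{EKR}; both are in Section \ref{sec:isolated}. We use no antidesigns, spanning sets, Hilton-Milner type theorems or asymptotic estimates. The results that we quote are Theorem \ref{thm:size} with the ratio bound, on which \cite{HLM} also rests, and the EKR theorem for $n$-subspaces. For large $q$ the latter is a consequence of the Hilton-Milner type theorems quoted in \cite{HLM}.

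The double count is the only step that needs $q\ge3$. In Section \ref{sec:two} we replace it by an appeal to \cite{DMM2}, which completes the classification.

\begin{thm}\label{thm:two}
If $n\ge2$, then each maximum EKR-set of chambers of $\ff_2^{2n}$ is classical.
\end{thm}

\section{Preliminaries}

\begin{notation}
Throughout, $n\ge2$, all chambers are chambers of $\ff_q^{2n}$, and $N:=q^{2n(n-1)}$. Two subspaces are \emph{skew} if their intersection is $\{0\}$, and otherwise they \emph{meet}. For $1\le i\le 2n-1$, the \emph{$i$-panel} of a chamber $C$ is the set of the $q+1$ chambers $D$ with $D_j=C_j$ for all $j\ne i$. The $i$-panels partition the set of chambers.
\end{notation}

\begin{result}[{\cite[Theorem 5.3.1]{Newman}, \cite{Tanaka}}]\label{res:subspaces}
A set of pairwise meeting $n$-subspaces of $\ff_q^{2n}$ of the largest possible size consists of all $n$-subspaces that contain some $1$-subspace, or of all $n$-subspaces that lie in some $(2n-1)$-subspace.
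\end{result}

The three lemmas of this section are standard, and we include their proofs for convenience. The first is the equality case of the ratio bound.

\begin{lemma}\label{lem:ratio}
A chamber that is not in a maximum EKR-set $\EKR$ is opposite to exactly $N$ chambers of $\EKR$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $\Gamma_{2n}(q)$, let $\one$ be the all-one vector, and let $\one_\EKR$ be the characteristic vector of $\EKR$. By Theorem \ref{thm:size} we have $A\one=q^nN\one$, and $\EKR$ attains the ratio bound. Equality in this bound implies that
\begin{equation}\label{eq:eigenvector}
e:=\one_\EKR-\frac{1}{q^n+1}\one\quad\text{satisfies}\quad Ae=-Ne,
\end{equation}
see \cite[Theorem 2.4.1]{GM}. Hence $A\one_\EKR=-Ne+\frac{q^nN}{q^n+1}\one=N(\one-\one_\EKR)$.
\end{proof}

In the language of buildings \cite{Tits}, the next lemma describes the projection onto a panel, and the one after it says that residues are connected.

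\begin{lemma}\label{lem:projection}
Let $1\le i\le 2n-1$, and let $C$ and $X$ be chambers such that $C_{i-1}$ is skew to $X_{2n-i+1}$ and $C_{i+1}$ is skew to $X_{2n-i-1}$. Then exactly one of the $q+1$ subspaces $U$ with $C_{i-1}<U<C_{i+1}$ meets $X_{2n-i}$.
\end{lemma}

\begin{proof}
The subspace $P:=C_{i+1}\cap X_{2n-i}$ is non-zero by the dimension formula. It is skew to the hyperplane $X_{2n-i-1}$ of $X_{2n-i}$, so $\dim(P)=1$. As $P\le X_{2n-i+1}$, we have $P\not\le C_{i-1}$. Thus $U$ meets $X_{2n-i}$ if and only if $P\le U$, that is, if and only if $U=C_{i-1}+P$.
\end{proof}

\begin{lemma}\label{lem:connected}
If $C$ and $D$ are chambers with $C_n=D_n$, then $C$ can be transformed into $D$ by steps that each change one subspace, of dimension other than $n$.
\end{lemma}

\begin{proof}
Suppose that $C\ne D$, let $i$ be minimal with $C_i\ne D_i$, and write $D_i=C_{i-1}+P$ with $\dim(P)=1$. Let $j$ be minimal with $P\le C_j$. Then $j>i$, and $C_n=D_n$ gives $j\le n$ or $i>n$, so $j-1\ne n$. Replacing $C_{j-1}$ by $C_{j-2}+P$ lowers $j$ by one and does not affect $C_0,\dots,C_{i-1}$. After $j-i$ such steps we have $C_i=D_i$, and we continue with the next dimension in which the chambers differ.
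\end{proof}

\section{Isolated chambers}\label{sec:isolated}

\begin{notation}
Let $\EKR$ be an EKR-set. A chamber of $\EKR$ is \emph{$i$-isolated} if its $i$-panel contains no other chamber of $\EKR$. We write $\II_i$ for the set of $i$-isolated chambers of $\EKR$.
\end{notation}

From now on, $s$ and $t$ are positive integers with
\[
s+t=2n\qquad\text{and}\qquad s\ne t.
\]
We do not assume that $s<t$, so their roles may be interchanged. We say that chambers $C$ and $X$ are \emph{almost opposite} if $C_i$ is skew to $X_{2n-i}$ for all $i\notin\{s,t\}$. This relation is symmetric, and it does not involve the $s$- or $t$-subspace of either chamber. Almost opposite chambers $C$ and $X$ are opposite precisely when $C_s$ is skew to $X_t$ and $C_t$ is skew to $X_s$. Since $|s-t|\ge2$, they satisfy the hypothesis of Lemma \ref{lem:projection} for both $i=s$ and $i=t$.

\begin{notation}\label{not:grid}
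Given a chamber $C$, let $S_0,\dots,S_q$ be the $s$-subspaces between $C_{s-1}$ and $C_{s+1}$, and let $T_0,\dots,T_q$ be the $t$-subspaces between $C_{t-1}$ and $C_{t+1}$, where $S_0=C_s$ and $T_0=C_t$. Because $|s-t|\ge2$, replacing $C_s$ by $S_a$ and $C_t$ by $T_b$ gives a chamber, which we denote by $C^{a,b}$.
\end{notation}

\begin{lemma}\label{lem:count}
If $q\ge3$ and $\EKR$ is a maximum EKR-set, then $\II_s\cap\II_t=\emptyset$.
\end{lemma}

\begin{proof}
Assume that $C\in\II_s\cap\II_t$, and put
\[
\mathcal A:=\{C^{a,0}\mid a\ne0\}\cup\{C^{0,b}\mid b\ne0\},\qquad
\mathcal B:=\{C^{a,b}\mid a\ne0,\ b\ne0\}.
\]
Then $|\mathcal A|=2q$ and $|\mathcal B|=q^2$, and no chamber of $\mathcal A$ is in $\EKR$. For $X\in\EKR$, let $\alpha(X)$ and $\beta(X)$ be the numbers of chambers opposite to $X$ in $\mathcal A$ and in $\mathcal B$, respectively. We claim that
\begin{equation}\label{eq:local}
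(q-1)\,\alpha(X)\le\beta(X).
\end{equation}
If $X$ is not almost opposite to $C$, then $\alpha(X)=0$. Otherwise, Lemma \ref{lem:projection} gives unique indices $a_0$ and $b_0$ such that $S_{a_0}$ meets $X_t$ and $T_{b_0}$ meets $X_s$. Hence $C^{a,b}$ is opposite to $X$ if and only if $a\ne a_0$ and $b\ne b_0$. As $C=C^{0,0}$ is not opposite to $X$, at least one of $a_0$ and $b_0$ is zero. If both are zero, then $\alpha(X)=0$. If exactly one is zero, then $\alpha(X)=q$ and $\beta(X)=q(q-1)$. This proves \eqref{eq:local}.

By Lemma \ref{lem:ratio}, each chamber of $\mathcal A$ is opposite to $N$ chambers of $\EKR$, and each chamber of $\mathcal B$ is opposite to $0$ or $N$ chambers of $\EKR$. Summing \eqref{eq:local} over all $X\in\EKR$ therefore gives $(q-1)\cdot2qN\le q^2N$. So $q\le2$, a contradiction.
\end{proof}

The second step is to discard the $t$-isolated chambers and to fill up the $s$-panels of those that remain. This can be done for every $q$ and every EKR-set.

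\begin{lemma}\label{lem:exchange}
Let $\EKR$ be an EKR-set, and let $\EKR'$ be the union of the $s$-panels of the chambers in $\EKR\setminus\II_t$. Then $\EKR'$ is an EKR-set.
\end{lemma}

\begin{proof}
Assume that $\EKR'$ contains two opposite chambers. They lie in the $s$-panels of chambers $C,D\in\EKR\setminus\II_t$, and these are almost opposite. The $t$-panel of $C$ contains at least two chambers of $\EKR$, and by Lemma \ref{lem:projection} only one chamber of this panel has a $t$-subspace that meets $D_s$. So the panel contains a chamber $X\in\EKR$ with $X_t\cap D_s=\{0\}$. In the same way, the $t$-panel of $D$ contains a chamber $Y\in\EKR$ with $Y_t\cap C_s=\{0\}$. Now $X$ and $Y$ are almost opposite, $X_s=C_s$ and $Y_s=D_s$. Hence $X$ and $Y$ are opposite chambers of $\EKR$, a contradiction.
\end{proof}

\section{Classifying maximum EKR-sets of chambers}

\begin{prop}\label{prop:classical}
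Let $q$ be any prime power, and let $\EKR$ be a maximum EKR-set such that $\II_s\cap\II_{2n-s}=\emptyset$ for all $s\ne n$. Then $\EKR$ is classical.
\end{prop}

\begin{proof}
Let $s\ne n$ and $t=2n-s$, and let $\EKR'$ be the EKR-set of Lemma \ref{lem:exchange}. It contains $\EKR\setminus\II_t$. Since $\II_s\subseteq\EKR\setminus\II_t$, it also contains the $s$-panels of the chambers in $\II_s$. These panels are pairwise disjoint, and each has $q$ chambers outside $\EKR$. As $\EKR$ is maximum, we find
\[
|\EKR|\ge|\EKR'|\ge|\EKR|-|\II_t|+q|\II_s|.
\]
Thus $q|\II_s|\le|\II_t|$. Interchanging $s$ and $t$ gives $q|\II_t|\le|\II_s|$, so $\II_s=\II_t=\emptyset$. Then $\EKR\subseteq\EKR'$ and hence $\EKR=\EKR'$, which shows that $\EKR$ is a union of $s$-panels.

This holds for all $s\ne n$. By Lemma \ref{lem:connected}, there is therefore a set $M$ of $n$-subspaces such that $\EKR$ is the set of all chambers $C$ with $C_n\in M$. The members of $M$ pairwise meet. Indeed, if $\langle e_1,\dots,e_n\rangle$ and $\langle e_{n+1},\dots,e_{2n}\rangle$ were skew members of $M$, then $C_i=\langle e_1,\dots,e_i\rangle$ and $D_i=\langle e_{2n-i+1},\dots,e_{2n}\rangle$ would define opposite chambers of $\EKR$.

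Conversely, the chambers through the members of any set of pairwise meeting $n$-subspaces form an EKR-set, and all $n$-subspaces lie in equally many chambers. Since $\EKR$ is maximum, $M$ is a largest set of pairwise meeting $n$-subspaces. Result \ref{res:subspaces} now shows that $\EKR$ is classical.
\end{proof}

Lemma \ref{lem:count} and Proposition \ref{prop:classical} together prove Theorem \ref{thm:main}.

\section{The case $q=2$}\label{sec:two}

For $q=2$ the count in Lemma \ref{lem:count} gives no contradiction, and we use the following result in its place. Here $[P\le U]$ is $1$ if $P\le U$ and $0$ otherwise.

\begin{result}[{\cite[Theorem 1.1]{DMM2}}]\label{res:eigenspace}
The eigenspace of $\Gamma_{2n}(q)$ for its smallest eigenvalue is spanned by the functions
\[
C\longmapsto(q^j+1)[P\le C_n]-q^j[P\le C_{n-j}]-[P\le C_{n+j}],
\]
where $1\le j\le n$ and $P$ runs through the $1$-subspaces of $\ff_q^{2n}$.
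\end{result}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $\EKR$ be a maximum EKR-set, and let $s\ne n$ and $t=2n-s$. By \eqref{eq:eigenvector} and Result \ref{res:eigenspace}, the function $\one_\EKR$ is a sum of functions each of which depends on at most one subspace of the chamber. With Notation \ref{not:grid}, it follows that every chamber $C$ satisfies
\[
\one_\EKR(C^{0,0})+\one_\EKR(C^{1,1})=\one_\EKR(C^{1,0})+\one_\EKR(C^{0,1}).
\]
For $C\in\II_s\cap\II_t$ the left-hand side would be positive and the right-hand side zero. Hence $\II_s\cap\II_t=\emptyset$, and Proposition \ref{prop:classical} applies.
\end{proof}

\end{document}
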